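\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Commuting Involutions]{Counting Commuting Involutions Without Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick and Robinson showed that in a large finite simple group every involution commutes with many members of each class of involutions. We give a simpler proof, which quotes no lists of involution classes or of their centralizers, and which bounds the field size for all Lie types at once.
\end{abstract}

\maketitle

\section{Introduction}

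Let $x$ and $y$ be involutions in a finite simple group $G$, and set
$$\Delta = x^G \cap C_G(y).$$
Guralnick and Robinson \cite{GR1} showed that $\Delta$ is never empty. With the help of this, Skresanov \cite{Sk} bounded $|G|$ in terms of the total number of involutions in $C_G(y)$. The main theorem of \cite{GR2} says that any one class of involutions is enough.

\begin{theorem}[Guralnick--Robinson] \label{t:main}
There is a function $f$ such that $|G| \le f(n)$ for every finite simple group $G$ having involutions $x,y$ with $|x^G \cap C_G(y)| \le n$.
\end{theorem}

The proof in \cite{GR2} establishes the growth of $\Delta$ one family at a time. It draws on the classification of involutions in characteristic $2$ (see \cite{AS, LS}), on lists of centralizers in the exceptional groups of odd characteristic, and on the case analysis of \cite{GR1}. We use none of these, though we still need the classification of finite simple groups.

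By a group of Lie type we mean a simple group $G=O^{p'}(X^F)$, where $X$ is a simple adjoint algebraic group of rank $r$ over $\overline{\mathbb{F}}_p$ and $F$ is a Steinberg endomorphism. Some power $F^e$ is a Frobenius map for a field of order $q^e$, and this defines the real number $q \ge 2$. We divide the theorem into two statements.

\begin{prop} \label{p:field}
For each $r$ there is $c_r>0$ such that if $G$ is of Lie type and $\Delta \neq \emptyset$, then $|\Delta| \ge c_r q$.
\end{prop}

\begin{prop} \label{p:rank}
If $G$ is alternating or of Lie type, then $\Delta \ne \emptyset$. If $G$ is alternating of degree $d$ or classical of dimension $d$, then $|\Delta| \to \infty$ as $d \to \infty$, uniformly in $q$, $x$ and $y$.
\end{prop}

The first simplification is that Proposition \ref{p:field} has a short proof that ignores the type of $G$. After it, no counting is needed in any exceptional group or any classical group of small dimension, since one commuting pair suffices. The second is that in the exceptional groups of characteristic $2$ this pair can be found in the Weyl group or, in rank $2$, from a root involution. This is because every involution stabilizes an apartment (Lemma \ref{l:apt}). A reader willing to quote \cite{GR1} can omit the last two subsections altogether.

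Several ingredients come from earlier work. Skresanov also bounds first the rank and then the field, by other means. The commuting elements we use in odd characteristic are essentially the toral ones of \cite{GR1}. For linear, unitary and symplectic groups in characteristic $2$ we follow \cite{GR1, GR2}, and we adapt that argument to the orthogonal groups. Stable apartments and maximal displacement of involutions are studied in \cite{KHM, PVM} (see also \cite{Co} for algebraic groups), and we claim no novelty for Lemma \ref{l:apt} itself. Standard facts on groups of Lie type can be found in \cite{MT, St}.

\section{Proof of Theorem \ref{t:main}}

Finitely many groups may be discarded, so by the classification $G$ is alternating or of Lie type. If $|\Delta| \le n$, then Proposition \ref{p:rank} bounds the degree or the rank and shows that $\Delta \ne \emptyset$. Proposition \ref{p:field} then bounds $q$, and so $|G|$ is bounded.

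The first subsection proves Proposition \ref{p:field}, and the others prove Proposition \ref{p:rank}. As $|\Delta|$ depends only on the classes of $x$ and $y$, we may conjugate $x$ and $y$ independently.

\subsection{Large Fields}

We may assume that $x$ and $y$ commute. By Glauberman's $Z^*$-theorem \cite{Gl}, an involution in a nonabelian finite simple group commutes with a conjugate other than itself, so we may also assume that $x \ne y$. We claim that $X$ has a closed connected $F$-stable subgroup $H$ such that
\begin{equation} \label{e:H}
x^H \subseteq C_X(y) \quad \text{and} \quad H \not\le C_X(x).
\end{equation}

Let $p=2$. The $2$-group $\langle x,y\rangle$ lies in the unipotent radical $U$ of an $F$-stable Borel subgroup $B$. Consider the series
$$H_0=B, \qquad H_1=U, \qquad H_{i+1}=[H_i,U] \quad (i \ge 1).$$
It ends in $1$, and $C_X(B)=1$, so there is a last term $H=H_i$ that does not centralize $x$. Every $H$-conjugate of $y$ lies in $yH_{i+1}$ and so commutes with $x$. This gives \eqref{e:H}.

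Let $p$ be odd, and take $H=C_X(y)^\circ$. Suppose that $H$ centralizes $x$. A maximal torus $T$ containing $y$ lies in $H$, so $x \in C_X(T)=T$. Since $X$ is adjoint, some simple root takes the value $-1$ at $x$, and some simple root takes the value $-1$ at the involution $xy$. A shortest path in the Dynkin diagram from a node of the first kind to a node of the second kind (possibly a single node) contains exactly one node of each kind. The sum of its nodes is a root $\gamma$ with $\gamma(x)=\gamma(xy)=-1$, and hence $\gamma(y)=1$. The root subgroup of $\gamma$ therefore lies in $H$ and does not centralize $x$. This contradiction proves \eqref{e:H}.

It remains to count points. Put $K=C_H(x)$ and $h=\dim H$, so that $\dim K<h$. The number of components of $K$ is at most some $b=b(r)$ by B\'ezout's theorem, since commuting with a given matrix is a linear condition. Indeed, for $p=2$ there are only finitely many choices of $X$ and, up to conjugacy, of $H$. For odd $p$, the group $K$ has finite index in $C_X(x)\cap C_X(y)$, and $X$ is a matrix group defined by equations independent of $p$.

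Every closed connected $F$-stable subgroup $J$ of $X$ satisfies
$$(q-1)^{\dim J} \le |J^F| \le (q+1)^{\dim J}.$$
This standard estimate follows from $|R_u(J)^F|=q^{\dim R_u(J)}$ and the order formula for reductive groups (see \cite[\S 11]{St} and \cite[Lemma 3.5]{No}). Since $|X^F:G| \le r+1$, we obtain
$$|\Delta| \ge |x^{H \cap G}| \ge \frac{|H^F|}{(r+1)|K^F|} \ge \frac{(q-1)^h}{(r+1)\,b\,(q+1)^{h-1}} \ge \frac{q}{(r+1)\,b\,3^{\dim X}}.$$
This proves Proposition \ref{p:field}.

\subsection{Alternating Groups}

Let $G=A_d$ and $k=\lfloor d/4 \rfloor$. Take $k$ disjoint sets of four points, and let $E$ be the product of the regular four-groups on them. An involution with $2l$ transpositions has $\binom{k}{l}3^l \ge k$ conjugates in the abelian group $E$. Hence $|\Delta| \ge k$.

\subsection{Classical Groups in Odd Characteristic}

Here and in the next subsection, $G=S/Z(S)$, where $S$ is $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$, and $d=\dim V$ is at least $7$ in the last case. In the linear case the form is zero, and ``orthonormal'' means linearly independent.

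Let $I$ be the full isometry group and $C=\langle \zeta \rangle$ its group of scalars. Each involution of $G=SC/C$ lifts to an element of $SC$ with square $1$ or $\zeta$, and we use only such lifts. In the symplectic and orthogonal cases $\zeta=-1$, and we take the lifts in $S$. We shall put all lifts in a common block diagonal form.

If $s$ is a lift with $s^2=1$, then $C_I(s)$ is the product of the isometry groups of the eigenspaces, and so covers $I/S$. By Witt's theorem, the $S$-class of $s$ is thus determined by the isometry type of $[V,s]$. In the orthogonal case, $s \in \Omega(V)$ forces $[V,s]$ to have even dimension and square Gram determinant, and hence an orthonormal basis.

\medskip
\noindent {\bf Case 1.} Some involution of $G$ has a lift with square $\zeta$. (This always holds for symplectic groups.)

Let $P$ be a plane with an orthonormal or symplectic basis, as appropriate, and let $j$ be its isometry $\left(\begin{smallmatrix} 0&1\\ \zeta&0 \end{smallmatrix}\right)$. Then $V$ is an orthogonal sum of $k=d/2$ copies of $P$, and every $t \in I$ with $t^2=\zeta$ is $I$-conjugate to $(j,\dots,j)$. In the orthogonal case this holds because $v \perp tv$ for all $v$, so that we can keep splitting off planes with an orthonormal basis $v,tv$. In the other cases semisimple classes of $I$ are determined by their characteristic polynomials. The eigenvalues $\pm\sqrt{\zeta}$ of $t$ have equal multiplicities, being interchanged by $\lambda \mapsto \lambda^q$, $\lambda^{-q}$ or $\lambda^{-1}$ respectively.

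The isometries of the first plane that preserve $\{\pm j\}$ cover $I/S$. They include $\diag(1,-1)j$, of determinant $\zeta$, in the linear and unitary cases, and all of $\mathrm{O}(P)$ in the orthogonal case. So $t$ is $S$-conjugate to a tuple $(\pm j,\dots,\pm j)$ in which all signs but the first may be prescribed. We make it nonconstant if $k \ge 3$.

A lift $s$ with $s^2=1$ is $S$-conjugate to a nonconstant tuple $(\pm 1,\dots,\pm 1)$, provided that $\dim [V,s]$ is even. This needs checking only in the linear and unitary cases. There $S$ contains a scalar $c^2\zeta$ with $c \in C$. This is a nonsquare in $C$ whose $d$th power is $1$, so the $2$-part of $|C|$ divides $d$. Hence all determinants of elements of $SC$ have odd order, and $\det s=1$.

\medskip
\noindent {\bf Case 2.} Every lift has square $1$.

After rescaling the form if necessary, $V$ contains orthonormal vectors $e_1,\dots,e_k$, where either $k=d$, or $V$ is orthogonal of even dimension and $k=d-1$. For a lift $s$, the space $[V,s]$ has an orthonormal basis and $0<\dim [V,s]<k$. So $s$ is $S$-conjugate to a nonconstant tuple $(\pm 1,\dots,\pm 1)$ on the lines $\langle e_i \rangle$, extended trivially to the orthogonal complement.

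\medskip
In each case all the tuples commute, so $\Delta \ne \emptyset$. The group $A_k$ permuting the summands lies in $I' \le S$. For $k \ge 3$ it moves a nonconstant tuple to at least $k$ tuples, and at most two of these have the same image in $G$. Hence $|\Delta| \ge k/2 \ge d/4$.

\subsection{Classical Groups in Characteristic $2$}

Since $|Z(S)|$ is odd, we work in $S$. We may take $d$ even in the orthogonal case. Put $m=\lfloor d/2 \rfloor$, and call an $m$-dimensional subspace $M$ \emph{admissible} if the bilinear or hermitian form vanishes on it. The group
$$Q_M=\{g \in S : [V,g] \le M \le C_V(g)\}$$
is abelian. An involution $t$ has $[V,t] \le C_V(t)$, and $C_V(t)=[V,t]^\perp$ if the form is nondegenerate. So $t \in Q_M$ for some admissible $M$.

Suppose first that $x$ and $y$ can be conjugated into the same $Q_M$. Then $\Delta \ne \emptyset$, and we may assume that $m \ge 4$. Let $M_0$ be the subspace of singular vectors of $M$ in the orthogonal case, and $M_0=M$ otherwise, so that $\dim M/M_0 \le 1$. Let $L=\SL(M_0)$, embedded as usual in a Levi factor of the stabilizer of $M_0$. Then $L$ stabilizes $M$, so $x^L \subseteq \Delta$. The composition factors of $L$ on $V/M$ are trivial or dual to $M_0$ (conjugate dual in the unitary case), so none is isomorphic to $M_0$. If $L$ centralized $x$, the image of $x-1 \colon V/M \to M$ would therefore meet $M_0$ trivially. Then $x$ would be an orthogonal transvection, and $\Omega(V)$ contains none. So the quasisimple group $L$ acts nontrivially on $x^L$, and $|\Delta|! \ge |\PSL(M_0)|$, as required.

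This covers the groups that are not orthogonal, since they are transitive on admissible subspaces. In the orthogonal case, the admissible subspaces that are not totally singular are all isometric, and each is stabilized by an orthogonal transvection. By Witt's theorem they form one $S$-orbit. For an involution $t$ we can choose $M$ in this orbit unless $[V,t]$ is totally singular of dimension $m$, since a smaller totally singular subspace is perpendicular to a nonsingular vector.

So we may suppose that $\{x,y\}=\{s,t\}$, with $M=[V,t]$ totally singular of dimension $m$. The stabilizer $R$ of $M$ is parabolic, so we may take $s \in R$. Its unipotent radical $Q_M$ is the module of alternating forms on $V/M$ for $R/Q_M=\GL(V/M)$, and $t^R$ consists of the nondegenerate forms. In particular $m$ is even. Thus $(V/M)^*$ has a basis $a_i,b_i$ $(1 \le i \le m/2)$ such that $s$ fixes $a_i$ and sends $b_i$ to $b_i$ or $a_i+b_i$. Then $s$ fixes the nondegenerate forms
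$$a_1 \wedge a_l+\sum_i a_i \wedge b_i \qquad (1 \le l \le m/2),$$
and so commutes with at least $m/2$ conjugates of $t$. This settles the case $t=x$. If $t=y$, it lets us take $x \in C_R(y)$, and we may assume that $x \notin Q_M$. Then $x$ has nontrivial image in $C_R(y)/Q_M=\Sp_m(q)$, which is simple for $m \ge 6$. Hence $|\Delta|! \ge |\Sp_m(q)|$ for such $m$.

\subsection{Exceptional Groups in Odd Characteristic}

From now on we need only show that $\Delta \neq \emptyset$. Write $G=Y^F/Z(Y^F)$ with $Y$ simply connected. Centralizers of semisimple elements in $Y$ are connected, so by the Lang--Steinberg theorem, semisimple elements of $Y^F$ that are conjugate in $Y$ are conjugate in $Y^F$ \cite{St}.

In types ${}^2G_2$ and ${}^3D_4$, a maximal torus of $Y$ has $3$ and $12$ noncentral involutions respectively. These are the elements $\alpha^\vee(-1)$ with $\alpha$ a long root, so $x$ and $y$ are conjugate.

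In the other types, $Y$ has a maximal torus $T$ on which $F$ acts as $t \mapsto t^{\epsilon q}$. Here we take $\epsilon=-1$ for ${}^2E_6(q)$ and for $E_7(q)$ with $q \equiv 3 \pmod 4$, and $\epsilon=1$ otherwise. Lift $x$ and $y$ to elements of $Y^F$ of order $2$, or of order dividing $4$ in type $E_7$. The lifts are $Y$-conjugate to elements of $T$, and these are fixed by $F$ because their orders divide $\epsilon q-1$. So both lifts are $Y^F$-conjugate into the abelian group $T^F$.

\subsection{Exceptional Groups in Characteristic $2$}

Let $\delta$ denote gallery distance in a spherical building of diameter $\ell$. Recall that any two chambers lie in an apartment, and that each chamber $c$ of an apartment $\Sigma$ has an opposite $c' \in \Sigma$, at distance $\ell$. The chambers of $\Sigma$ are exactly those $e$ with $\delta(c,e)+\delta(e,c')=\ell$ \cite[\S 4.7]{AB}.

\begin{lemma} \label{l:apt}
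An automorphism $t$ of order $2$ of a spherical building stabilizes an apartment.
\end{lemma}

\begin{proof}
Choose a chamber $c$ with $D=\delta(c,tc)$ maximal. Let $\Sigma$ be an apartment containing $c$ and $tc$, and let $c'$ be opposite to $c$ in $\Sigma$. Then
$$\delta(c,tc')=\delta(tc,c')=\ell-D \quad \text{and} \quad \delta(tc',c') \le D,$$
so $tc' \in \Sigma$. Thus $\Sigma$ and $t\Sigma$ share the opposite chambers $tc$ and $tc'$, and are equal.
\end{proof}

As $G$ is transitive on the apartments of its building, we may assume that $x$ and $y$ lie in the stabilizer $N$ of one of them. The Weyl group is $W=N/T$, where the Cartan subgroup $T$ has odd order. By Sylow's theorem, two involutions of $N$ with conjugate images in $W$ are conjugate, and two with commuting images have commuting conjugates. We also use the fact that every involution in the Weyl group of a root system is a product of reflections in mutually orthogonal roots \cite[Lemma 5]{Ca}.

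Let $W$ be of type $E_6$, $E_7$ or $E_8$. In a simply laced root system, any two maximal sets of mutually orthogonal roots are conjugate. Indeed, both meet each irreducible component, so we may assume that they share a root $\alpha$, and we apply induction to the roots orthogonal to $\alpha$. The reflections in one such set therefore generate an abelian group meeting every class of involutions of $W$.

Let $W$ be of type $F_4$. The reflections in $e_1+e_2$, $e_1-e_2$, $e_3$ and $e_4$ generate an abelian group containing $-1$, and this again meets every class. For if $w$ is an involution, then $w$ or $-w$ is a product of at most two orthogonal reflections. The roots orthogonal to a given root form an irreducible system, so a pair of orthogonal roots is determined up to conjugacy by its lengths. All combinations of lengths occur among our four roots.

Otherwise $W$ has order $2$ or is dihedral. If the images of $x$ and $y$ have no commuting conjugates, they represent the two classes of reflections. The center of a Sylow $2$-subgroup of $G$ contains an involution $z$ from a root subgroup $U_\alpha$. By Lemma \ref{l:apt} for the rank one group $\langle U_\alpha,U_{-\alpha}\rangle$, some conjugate of $z$ lies in $N$ and maps to a reflection. So one of $x,y$ is conjugate to $z$, and it commutes with a conjugate of the other by Sylow's theorem.

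This completes the proof of Proposition \ref{p:rank}, and so of Theorem \ref{t:main}.

\end{document}
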